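\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Gram}{\operatorname{Gram}}
\newcommand{\spn}{\operatorname{span}}
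\newcommand{\wtO}{\widetilde{O}}
\newcommand{\wtTheta}{\widetilde{\Theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nearly Optimal Generalization Bounds for Dictionary Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dictionary $D$ of $K$ vectors in a Hilbert space is fitted to $m$ random
points of the unit ball. A point $x$ incurs the loss
\[
  \inf_{y\in Y}\norm{x-Dy}^z,
\]
where $Y$ is the set of admissible codes. We ask how far the training loss can
be from the population loss, uniformly over $D$. For codes with
$\norm y_1\le\lambda$, Maurer and Pontil~\cite{MP10} proved the dimension-free
bound $\wtO(\lambda K/\sqrt m)$. For $s$-sparse codes, earlier bounds assume
that $D$ is well conditioned. We show that the rate for $s$-sparse codes over
arbitrary dictionaries is $\wtTheta(s\sqrt{K/m})$ whenever $s\le K/6$. For
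$\ell_1$-bounded codes we prove the bound $\wtO(\Lambda\sqrt{K/m})$, where
$\Lambda=\min\{\lambda,\sqrt K\}$, and we match it up to logarithms and a factor
$\Lambda^{O(1/\log\log K)}$. We also obtain the rate $\wtTheta(\sqrt{kj/m})$ for
clustering by $k$ subspaces of dimension $j$ under every fixed power $z\ge1$.

The upper bounds adapt the shared Gaussian sketch that Lin, Mirrokni, and
Woodruff~\cite{LMW26} use to analyze coresets for subspace approximation. The
lower bounds show that each atom can store almost as many bits as its sketch.
A sparse code reads these bits by digit extraction, and an $\ell_1$-bounded code
reads them through a recursive error-correcting code.
\end{abstract}

\section{Introduction}

Dictionary learning describes data by simple combinations of a few learned
vectors~\cite{OF97,AEB06}. These vectors, called atoms, are chosen on a training
sample and are then used to encode new points. The basic statistical question is
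how large the sample must be before the training error predicts the error on
new points.

Let $\mathcal H$ be an infinite-dimensional separable real Hilbert space. A
dictionary is a tuple $D=(d_1,\dots,d_K)$ of vectors of norm at most one. For a
code set $Y\subseteq\R^K$ containing $0$, it represents the set
$DY=\{\sum_iy_id_i:y\in Y\}$. Let $\cD(Y)$ be the class of all such sets. The
two standard code sets are
\[
  \Sigma_s=\{y:\norm y_0\le s\}
  \qquad\text{and}\qquad
  \lambda B_1=\{y:\norm y_1\le\lambda\}.
\]
Fix $z\ge1$; the usual choices are $z=1$ and $z=2$. For a class $\cS$ of sets
containing the origin, the \emph{generalization gap} is
\[
  \gap_m(\cS):=\sup_P\ \E\sup_{S\in\cS}
  \left|\E_{X\sim P}\dist(X,S)^z-\frac1m\sum_{i=1}^m\dist(X_i,S)^z\right|.
\]
Here $P$ ranges over distributions on the unit ball, and $X_1,\dots,X_m$ are
independent samples from $P$.

The supremum over dictionaries matters in practice. The training objective is
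not convex, so algorithms seldom return its minimizer, and a uniform bound
covers whatever they do return. It also bounds the expected excess risk of an
empirical minimizer by $2\gap_m$. Independence of the dimension is needed for
kernel methods, and more generally whenever the data have many coordinates.

Maurer and Pontil~\cite{MP10} proved the dimension-free bound
$\wtO(\lambda K/\sqrt m)$ for $\ell_1$-bounded codes. In $\R^d$, Vainsencher,
Mannor, and Bruckstein~\cite{VMB11} proved $\wtO(\sqrt{dK/m})$, which reflects
the $dK$ parameters of the dictionary. Orthonormal data give the lower bound
$\Omega(\sqrt{K/m})$ for $m\ge K$. So even for $\lambda=1$, the dimension-free
sample complexity was located only between $K$ and $K^2$.

Less is known for $s$-sparse codes. Two nearly parallel atoms can span a plane
that changes abruptly under a tiny perturbation, so the loss is not continuous
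in $D$. The bounds of~\cite{VMB11,GJB15} therefore restrict attention to
incoherent or otherwise well-conditioned dictionaries.

\begin{quote}
\emph{How many samples does dictionary learning need in order to generalize,
with no assumption on the dimension or on the dictionary?}
\end{quote}

\subsection{Related work}

Gribonval et al.~\cite{GJB15} and Liu, Tao, and Xu~\cite{LTX16} extended the
dimension-dependent bounds to many other penalties and factorizations. For
$k$-means in Hilbert space, Biau, Devroye, and Lugosi~\cite{BDL08} proved the
rate $O(k/\sqrt m)$. Fefferman, Mitter, and Narayanan~\cite{FMN16} improved it
to $\wtO(\sqrt{k/m})$, and obtained $\wtO(\sqrt{kj/m})$ for squared distances to
$k$ subspaces of dimension $j$. Bucarelli, Larsen, Schwiegelshohn, and
Toftrup~\cite{BLST23} showed that the latter rate is necessary for $z=2$. For
general $z$ their upper bound is $\wtO(\sqrt{kj^2/m})$.

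Our upper bounds follow Lin, Mirrokni, and Woodruff~\cite{LMW26}. Their coreset
theorem for $\ell_p$ subspace approximation with $p<2$ rests on entropy bounds
that do not depend on the ambient dimension. They prove these bounds by applying
one Gaussian map to an entire packing and counting its possible images
\cite[Lemma~A.1 and Theorem~A.4]{LMW26}. Earlier uses of random projection to
bound the capacity of a class include~\cite{AV06,FMN16}.

Our lower bounds also draw on known ideas. Extracting the bits of a real
parameter is a classical method for VC-dimension lower bounds~\cite{BMM98}, and
a tight sparsity budget enforces discrete choices in Natarajan's hardness
proof~\cite{Nat95}. Magen and Shamir~\cite{MS23} obtain sample complexity lower
bounds from convex functions that decode their input. Our convex decoder must be
built from only $K$ atoms. It combines the local polytopes of linear programming
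decoding~\cite{FWK05} with the level-by-level decoding of tensor
codes~\cite{GRR20}.

\subsection{Our results}

The first theorem answers the question for sparse codes, up to logarithmic
factors.

\begin{theorem}[Sparse codes]\label{thm:sparse}
For $1\le s\le K/6$ and $m\ge1$,
\[
  c_z\min\left\{1,\,s\sqrt{\frac Km}\right\}
  \le\gap_m(\cD(\Sigma_s))
  \le C_z\,s\sqrt{\frac Km}\,\log^2(2Km).
\]
The upper bound holds for all $1\le s\le K$.
\end{theorem}

Thus $\wtTheta(Ks^2\eps^{-2})$ samples are necessary and sufficient for a gap of
at most $\eps$, when $\eps$ is below a constant depending on $z$. For $s\ge3$ the
hard instance lies in dimension $d=O(s\log K)$. In particular, the parameter-counting bound
$\wtO(\sqrt{dK/m})$ is false for sparse codes once the conditioning assumption is
removed.

For $\ell_1$-bounded codes, we improve the bound of~\cite{MP10} by a factor of
at least $\sqrt K$, up to logarithms, and show that neither exponent can be
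lowered further.

\begin{theorem}[$\ell_1$-bounded codes]\label{thm:l1}
Let $\lambda\ge1$ and $\Lambda=\min\{\lambda,\sqrt K\}$. For every code set
$Y\subseteq\lambda B_1$ containing $0$,
\[
  \gap_m(\cD(Y))\le C_z\,\Lambda\sqrt{\frac Km}\,\log^2(2\lambda Km).
\]
Conversely, for $K\ge16$,
\[
  \gap_m(\cD(\lambda B_1))
  \ge c_z\,\Lambda^{-C_z/\log\log K}
  \min\left\{1,\,\Lambda\sqrt{\frac Km}\right\}.
\]
\end{theorem}

The set $Y$ need not be convex, which gives two further consequences. First,
suppose that we allow only dictionaries with $\norm{Dy}\ge\kappa\norm y$ on
$\Sigma_s$. An optimal sparse code satisfies $\norm{Dy}\le1$, hence
$\norm y_1\le\sqrt s/\kappa$, and the rate is $\wtO(\kappa^{-1}\sqrt{sK/m})$.
Second, in nonnegative matrix factorization as formulated in~\cite{MP10}, the
atoms are unit vectors with nonnegative inner products and the codes are
nonnegative. An optimal code has $\norm y\le\norm{Dy}\le1$, so we may take
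$\lambda=\sqrt K$. This improves the rate $\wtO(K^{3/2}/\sqrt m)$ of~\cite{MP10}
to $\wtO(K/\sqrt m)$.

The rate is smaller when the atoms are divided into fixed groups. Let
$\cU_{k,j}$ be the class of unions of $k$ linear subspaces, each of dimension at
most $j$.

\begin{theorem}[Subspace clustering]\label{thm:subspace}
For $kj\ge2$,
\[
  c_z\min\left\{1,\sqrt{\frac{kj}m}\right\}
  \le\gap_m(\cU_{k,j})\le C_z\sqrt{\frac{kj}m}\,\log^2(2jm).
\]
\end{theorem}

This removes the extra factor $\sqrt j$ in~\cite{BLST23}. Of our three results it
is the closest to~\cite{LMW26}: its main step is a sup-norm version of their
entropy bound for distances to one subspace.

\subsection{Technical overview}

\paragraph{Upper bounds.}
We bound the number of dictionaries whose distance vectors on a fixed sample are
pairwise far apart at scale $\delta$. No single projection preserves these
vectors for all dictionaries. As in~\cite{LMW26}, it is enough to find one that
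works for half of a given packing. Dimension $\wtO(s/\delta^2)$ suffices for
sparse codes, and dimension $\wtO(\Lambda^2/\delta^2)$ suffices for
$\ell_1$-bounded codes.

It remains to count the projected dictionaries. With $\ell_1$-bounded codes, we
round each entry to logarithmically many bits. With sparse codes, rounding fails
because the loss is discontinuous. We instead count the sign patterns of about
$K^s$ Gram determinants, at a cost of $\wtO(s)$ bits per entry. The resulting
entropies are $\wtO(K\Lambda^2/\delta^2)$ and $\wtO(Ks^2/\delta^2)$.

\paragraph{The lower bound for sparse codes.}
Both factors of $s$ in this count are necessary. We let each of $K/2$ atoms store
$\Theta(s)$ integers with $\Theta(s)$ binary digits each. A data point names an
atom, one of its integers, and one digit. To represent the point, a code must
cancel all the integers stored in that atom. It can afford one unrestricted
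coefficient for every integer except the named one. That integer must be
cancelled by guessing its binary expansion, and the data point forces the named
digit of the guess to be $1$.

\paragraph{The lower bound for $\ell_1$-bounded codes.}
Here the difficulty is convexity. A unit vector can hold $\lambda^2$ signs of
size $1/\lambda$, but a wrong value for one sign then costs only $1/\lambda$ in
distance. An error-correcting code would spread this error over many
coordinates, but the convex hull of its codewords has too many vertices. We use
$r$ levels of a short code, whose codewords can all be listed as atoms. Each
level passes one part of the current word to the next level, until a single sign
remains. An explicit dual vector shows that the wrong sign costs $2^{-O(r)}$ in
distance. A code of length nearly $\log K$ gives
$r=O(1+\log\Lambda/\log\log K)$.

\subsection{Open problems}

The two bounds in Theorem~\ref{thm:l1} differ by the subpolynomial factor
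$\Lambda^{O(1/\log\log K)}$ in addition to logarithms, and we do not know whether
it can be removed. Our lower bounds concern the generalization gap, the quantity
bounded in~\cite{MP10,VMB11,GJB15}. They also exhibit empirical minimizers that
overfit (Lemma~\ref{lem:sep}). They do not rule out a carefully designed learner
whose excess risk has a better dependence on $s$ or $\lambda$.

\paragraph{Organization.}
Section~\ref{sec:prelim} records the tools we use. Section~\ref{sec:upper} proves
the three upper bounds. Sections~\ref{sec:lower-sparse} and~\ref{sec:lower-l1}
give the lower-bound constructions for sparse and $\ell_1$-bounded codes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Unsubscripted norms are Hilbert or operator norms, and logarithms are natural.
The letters $c,C$ denote positive absolute constants, and $c_z,C_z$ may depend on
$z$. Their values can change between occurrences. The symbols $\wtO$ and
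$\wtTheta$ hide powers of logarithms of the parameters.

Every set $S$ we consider contains $0$ and lies in a finite-dimensional subspace.
On the unit ball, $\dist(\cdot,S)$ is a $1$-Lipschitz function with values in
$[0,1]$. Any class of such functions has a countable subclass that is dense under
pointwise convergence, so our suprema are measurable.

\subsection{Gaussian maps and sign patterns}

\begin{lemma}[Matrix deviation~\cite{LMPV17}]\label{lem:deviation}
Let $G\in\R^{L\times d}$ have independent $N(0,1/L)$ entries. For bounded
$T\subseteq\R^d$ and a standard Gaussian vector $g$, put
$w(T)=\E\sup_{v\in T}|\ip gv|$. Then
\[
  \E\sup_{v\in T}\bigl|\norm{Gv}-\norm v\bigr|\le\frac{Cw(T)}{\sqrt L}.
\]
\end{lemma}

If $T$ consists of the unit vectors of $M$ subspaces of dimension at most $j$,
then $w(T)\le\sqrt j+\sqrt{2\log M}$ by Gaussian concentration. Markov's
inequality now shows that, when
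\begin{equation}\label{eq:embed}
  L\ge C\delta^{-2}(j+\log M),
\end{equation}
the map $G$ preserves all norms in these subspaces within a factor $1\pm\delta$
with probability at least $1/2$.

\begin{lemma}[Sign patterns {\cite[Corollary~2.1]{GJ95}}]\label{lem:signs}
A family of $M\ge1$ real polynomials in $v$ variables, each of degree at most
$b\ge1$, attains at most $(8ebM)^v$ sign patterns in $\{-1,0,1\}^M$.
\end{lemma}

The cited bound is $(8ebM/v)^v$ for $M\ge v$. For $M<v$ the trivial bound $3^M$
suffices.

\subsection{Uniform convergence tools}

For a sample $x_1,\dots,x_m$ in the unit ball, write
$f_S=(\dist(x_i,S))_{i\in[m]}$.

\begin{lemma}[From entropy to the gap]\label{lem:dudley}
Let $Q\ge1$. Suppose that, for every sample and every $u\in[1/m,1]$, the set
$\{f_S:S\in\cS\}$ has a sup-norm $u$-cover of size at most $e^{Q/u^2}$. Then
$\gap_m(\cS)\le Cz\sqrt{Q/m}\,\log(2m)$.
\end{lemma}

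\begin{proof}
The map $t\mapsto t^z$ is $z$-Lipschitz on $[0,1]$ and vanishes at $0$. By
symmetrization and contraction~\cite[Lemma~6.3 and Theorem~4.12]{LT91}, the gap
is at most $4z$ times the largest Rademacher average
$\E\sup_S|m^{-1}\sum_i\pm f_S(i)|$. Adjoin zero and negatives to the class, and
apply Dudley's bound truncated at $1/m$~\cite[Lemma~A.5]{BFT17}. The average is
at most $C/m+Cm^{-1/2}\int_{1/m}^1\sqrt Q\,du/u$.
\end{proof}

All our lower bounds come from the following form of shattering.

\begin{definition}[Separation]
A class $\cS$ \emph{$\rho$-separates} points $x_1,\dots,x_N$ of the unit ball if,
for every $T\subseteq[N]$, some $S\in\cS$ contains the points $x_i$ with $i\in T$
and has distance at least $\rho>0$ from all the others.
\end{definition}

\begin{lemma}[From separation to the gap]\label{lem:sep}
If $\cS$ $\rho$-separates $N\ge2$ points, then
\[
  \gap_m(\cS)\ge c\rho^z\min\{1,\sqrt{N/m}\}.
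\]
If $m\le N/2$, then for the uniform distribution on these points some set has
training loss $0$ and population loss at least $\rho^z/2$, although another set
has population loss $0$.
\end{lemma}

\begin{proof}
Let $P$ be uniform on the points, and let $v_i$ be $1/N$ minus the empirical
frequency of $x_i$. For $T=\{i:v_i\le0\}$, the population loss exceeds the
training loss by at least $\rho^z\norm v_1/2$. If $m\le N/2$, then
$\norm v_1\ge1$. Otherwise $mv_i$ is a centered binomial variable up to sign. Its
variance is $\sigma^2\ge m/(2N)>1/4$, and its fourth moment is at most
$3\sigma^4+\sigma^2\le7\sigma^4$. H\"older's inequality gives
$\E|mv_i|\ge\sigma/\sqrt7$, so $\E\norm v_1\ge\sqrt{N/(14m)}$.

For the last claim, take $T$ to be the set of sampled indices, and then take
$T=[N]$.
\end{proof}

\begin{remark}[Orthonormal data]\label{rem:ortho}
For $s,\lambda\ge1$, both $\cD(\Sigma_s)$ and $\cD(\lambda B_1)$ $1$-separate $K$
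orthonormal vectors: use the selected vectors as atoms and set the remaining
atoms to zero. In the same way, $\cU_{k,j}$ $1$-separates $kj$ orthonormal
vectors. This proves the lower bound in Theorem~\ref{thm:subspace}.
\end{remark}

\section{Upper Bounds from a Shared Sketch}\label{sec:upper}

\subsection{The packing argument}

The next lemma isolates the averaging step used in~\cite[Appendix~A]{LMW26}.

\begin{lemma}[Shared sketch]\label{lem:shared}
Let $\cP\subseteq\R^m$ be a finite set whose points have pairwise sup-norm
distance greater than $4\delta$. Let $\cN\subseteq\R^m$ be a random set with at
most $e^h$ elements. If each fixed $f\in\cP$ is within distance $2\delta$ of $\cN$
with probability at least $1/2$, then $|\cP|\le2e^h$.
\end{lemma}

\begin{proof}
By linearity of expectation, some realization of $\cN$ is within $2\delta$ of at
least half of $\cP$. No element of $\cN$ is that close to two points of $\cP$.
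\end{proof}

For the rest of the section, fix the sample and a scale $u\in[1/m,1]$, and put
$\delta=u/4$. Let $\cP$ be any finite set of vectors $f_S$ with pairwise
distances greater than $u$. Choose one set $S$ for each of them. These sets and
the sample lie in a finite-dimensional subspace, on which we define the Gaussian
map $G$. In each case below, $\cN$ depends only on $G$ and the sample. A bound on
$|\cP|$ is also a bound on the covering number, because a maximal packing is a
$u$-cover.

\subsection{Sparse codes}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sparse}]
Put $\beta=s\log(2K)+\log(2m)$, and let $G$ have $L=\lceil C\beta\delta^{-2}\rceil$
rows with independent $N(0,1/L)$ entries. Fix a dictionary $D$. There are at most
$m(K+1)^s$ subspaces $\spn(\{x_i\}\cup\{d_l:l\in J\})$ with $|J|\le s$, each of
dimension at most $s+1$. By \eqref{eq:embed}, with probability at least $1/2$,
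\begin{equation}\label{eq:sparse-sketch}
  \bigl|\dist(Gx_i,(GD)\Sigma_s)-\dist(x_i,D\Sigma_s)\bigr|\le\delta
  \qquad(i\in[m]).
\end{equation}

Let $\Gamma=\{\delta,2\delta,\dots,\lceil2/\delta\rceil\delta\}$. Consider all
matrices $A\in\R^{L\times K}$ such that $\dist(Gx_i,A\Sigma_s)\le2$ for every
$i$. Round these $m$ distances up to $\Gamma$, and let $\cN$ be the set of
vectors obtained. On the event \eqref{eq:sparse-sketch}, the vector
$f_{D\Sigma_s}$ is within $2\delta$ of $\cN$.

We now count $\cN$. The span of any set of columns is the span of an independent
subset. Hence $\dist(Gx_i,A\Sigma_s)\le\tau$ holds exactly when some $J$ with
$|J|\le s$ satisfies
\[
  \det\Gram(A_J)>0
  \quad\text{and}\quad
  \det\Gram(A_J,Gx_i)-\tau^2\det\Gram(A_J)\le0.
\]
Here $A_J$ consists of the columns indexed by $J$, and the empty determinant is
$1$. As $J$, $i$, and $\tau\in\Gamma$ vary, we obtain at most
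$(K+1)^s(1+m|\Gamma|)$ polynomials of degree at most $2s$ in the $LK$ entries of
$A$. Their signs determine the rounded vector. Since $\delta\ge1/(4m)$,
Lemma~\ref{lem:signs} gives
\[
  \log|\cN|\le CLK\beta\le CK\beta^2\delta^{-2}.
\]
Lemmas~\ref{lem:shared} and~\ref{lem:dudley}, with $Q=CK\beta^2$, complete the
proof.
\end{proof}

\subsection{\texorpdfstring{$\ell_1$}{l1}-bounded codes}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:l1}]
Let $G$ have $L=\lceil C\Lambda^2\delta^{-2}\log(2Km)\rceil$ rows with
independent $N(0,1/L)$ entries. We claim that, for each fixed $D$, with
probability at least $1/2$,
\begin{equation}\label{eq:l1-sketch}
  \bigl|\dist(Gx_i,GDY)-\dist(x_i,DY)\bigr|\le\delta\quad(i\in[m]),
  \qquad
  \norm{Gd_l}\le2\quad(l\in[K]).
\end{equation}
If $\lambda\le\sqrt K$, apply Lemma~\ref{lem:deviation} and Markov's inequality to
\[
  T=\{x_i-Dy:i\in[m],\,y\in Y\}\cup\{d_1,\dots,d_K\}.
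\]
This set satisfies
\[
  w(T)\le\E\max_i|\ip g{x_i}|+\lambda\,\E\max_l|\ip g{d_l}|
  \le C\lambda\sqrt{\log(2Km)}.
\]
If $\lambda>\sqrt K$, apply \eqref{eq:embed} to the $m$ subspaces
$\spn\{x_i,d_1,\dots,d_K\}$ and use $\dist(x_i,DY)\le1$. This proves the claim.

Fix a $(\delta/\lambda)$-net of the ball of radius $2$ in $\R^L$ with at most
$(5\lambda/\delta)^L$ points. Let $\cN$ consist of the vectors
$(\dist(Gx_i,AY))_{i\in[m]}$, where all $K$ columns of $A$ come from this net. On
the event \eqref{eq:l1-sketch}, rounding the columns of $GD$ to the net moves
every point $GDy$, $y\in Y$, by at most $\delta$. So $f_{DY}$ is within $2\delta$
of $\cN$, and $\log|\cN|\le KL\log(5\lambda/\delta)$. Apply
Lemmas~\ref{lem:shared} and~\ref{lem:dudley} with
$Q=CK\Lambda^2\log^2(2\lambda Km)$.
\end{proof}

\subsection{Unions of subspaces}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:subspace}]
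First consider single subspaces $F$ of a fixed dimension $j'\in[j]$. Put
$\ell=\lceil C\delta^{-2}\log(2m)\rceil$. Following~\cite[Theorem~A.4]{LMW26}, let
$G$ have $j'+\ell$ rows, and normalize by the codimension: the entries are
independent $N(0,1/\ell)$ variables. The image of the component of $x_i$
orthogonal to $F$ is independent of $GF$, and $\dim GF=j'$ almost surely. Thus
$\dist(Gx_i,GF)$ is distributed as $\dist(x_i,F)\sqrt{\chi^2_\ell/\ell}$. By
Gaussian concentration and a union bound, with probability at least $1/2$,
\[
  |\dist(Gx_i,GF)-\dist(x_i,F)|\le\delta
  \quad\text{and}\quad
  \norm{Gx_i}\le3j
  \qquad(i\in[m]).
\]

The orthogonal projectors of rank $j'$ on $\R^{j'+\ell}$ have an operator-norm
$\eta$-net of size $(C/\eta)^{j'\ell}$ for $0<\eta<1$~\cite{Sza82}. Take
$\eta=\delta/(3j)$, and let $\cN$ be the set of distance vectors from the points
$Gx_i$ to the subspaces in the net. Lemma~\ref{lem:shared} gives a $u$-cover of
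logarithmic size at most $Cju^{-2}\log^2(2jm)$. The same bound holds after taking
the union over $0\le j'\le j$.

The distance to a union of subspaces is the minimum of the individual distances.
Coordinatewise minima of $k$ members of this cover therefore form a $u$-cover for
$\cU_{k,j}$. Apply Lemma~\ref{lem:dudley} with $Q=Ckj\log^2(2jm)$.
\end{proof}

\section{Lower Bound for Sparse Codes}\label{sec:lower-sparse}

\begin{proposition}[Separation by sparse codes]\label{prop:sparse}
For $3\le s\le K/6$, the class $\cD(\Sigma_s)$ $(1/17)$-separates $\Omega(Ks^2)$
points. The points and the dictionaries lie in a space of dimension $O(s\log K)$.
\end{proposition}

Together with Lemma~\ref{lem:sep}, and Remark~\ref{rem:ortho} for $s\le2$, this
proves the lower bound in Theorem~\ref{thm:sparse}.

\subsection{Imposing linear constraints}

A dictionary can force its codes to satisfy any homogeneous linear system.

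\begin{lemma}[Hard constraints]\label{lem:hard}
Let $V$ and $H$ be matrices with $K$ columns, and put
$S=V(\Sigma_s\cap\ker H)$. There is a dictionary $D$ such that, for every vector
$x$ in the target space of $V$:
\begin{enumerate}
\item if $x\in S$, then $(x,0)\in D\Sigma_s$;
\item $\dist((x,0),D\Sigma_s)\ge\dist(x,S)/\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many supports $J$. So there is a number $M_0$ such that every
$y\in\R^J$ is within $M_0\norm{Hy}$ of $\R^J\cap\ker H$, for all $J$. Put
$M=M_0\norm V$ and $Dy=(Vy,MHy)$. The first claim is immediate. For
$y\in\Sigma_s$,
\[
  \dist(x,S)\le\norm{x-Vy}+M\norm{Hy}\le\sqrt2\,\norm{(x,0)-Dy}.
\]
Finally, normalize the nonzero columns of $D$. This does not change $D\Sigma_s$.
\end{proof}

\subsection{Digit extraction}

Put $K'=\lfloor K/2\rfloor$, $q=\lfloor(s-1)/2\rfloor$, and $p=s-1-q$. By
\eqref{eq:embed}, there is a matrix $R$ with $K'$ columns and $O(s\log K)$ rows
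such that
\[
  \norm v\le\norm{Rv}\le2\norm v
  \qquad\text{for all $(s+1)$-sparse }v.
\]
The data points are
\[
  x_{a,i,t}=(1,\,Re_a,\,e_i,\,e_t),
  \qquad(a,i,t)\in[K']\times[q]\times[p].
\]
There are $\Omega(Ks^2)$ of them, and each has norm at most $3$.

Fix a set $T$ of triples. Store it in the integers
\[
  W_{a,i}=\sum_{t:(a,i,t)\in T}2^{t-1}<2^p.
\]
Put $B=2s\cdot2^p$, and define offsets $O_i=4^{i+1}B$ for $i\in[q]$.

A code $y$ has coordinates $\kappa_a$ for $a\in[K']$, coordinates $\sigma_i$ and
$\phi_i$ for $i\in[q]$, and a \emph{digit group}
$(\xi_{t,0},\xi_{t,1},\xi_{t,*})$ for each $t\in[p]$. This uses
$K'+2q+3p\le K$ coordinates. Any remaining coordinates correspond to zero columns
and are ignored. Define the linear forms
\[
  \theta=\sum_a\kappa_a,\qquad
  Z=\sum_t2^{t-1}(\xi_{t,1}+\xi_{t,*}),\qquad
  U_i=\sum_a\kappa_aW_{a,i}+O_i(\theta-\sigma_i).
\]
Let $Vy=(\theta,R\kappa,\sigma,(\xi_{t,*})_t)$, and let $Hy=0$ be the system
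\begin{equation}\label{eq:system}
  \sum_i\sigma_i=\theta,\qquad
  \xi_{t,0}+\xi_{t,1}+\xi_{t,*}=\theta\quad(t\in[p]),\qquad
  \phi_i=U_i-Z\quad(i\in[q]).
\end{equation}
As above, put $S=V(\Sigma_s\cap\ker H)$.

\begin{lemma}[Reading one digit]\label{lem:digit}
If $(a,i,t)\in T$, then $x_{a,i,t}\in S$. Otherwise $\dist(x_{a,i,t},S)\ge1/4$.
\end{lemma}

\begin{proof}
Suppose that $(a,i,t)\in T$. Take $\kappa=e_a$, $\sigma=e_i$, and $\xi_{t,*}=1$.
For each $t'\ne t$, set $\xi_{t',b}=1$, where $b$ is digit $t'$ of $W_{a,i}$. Set
all other digit coordinates to zero, and define $\phi$ by \eqref{eq:system}. Then
$Z=W_{a,i}=U_i$, so $\phi_i=0$. The code has at most $2+p+(q-1)=s$ nonzero
entries, and $Vy=x_{a,i,t}$.

Conversely, suppose that $y\in\Sigma_s\cap\ker H$ and
$\norm{Vy-x_{a,i,t}}<1/4$. We show that $(a,i,t)\in T$. Since $\kappa-e_a$ is
$(s+1)$-sparse, each of
\[
  |\theta-1|,\qquad\norm{\kappa-e_a},\qquad
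  \norm{\sigma-e_i},\qquad|\xi_{t,*}-1|
\]
is less than $1/4$. Thus $\kappa_a$, $\sigma_i$, and $\xi_{t,*}$ are nonzero. As
$\theta\ne0$, every digit group has a nonzero entry. This accounts for $p+2$
entries of the support.

For $i'\ne i$ we have $1/2<\theta-\sigma_{i'}<3/2$. Also
$|\sum_{a'}\kappa_{a'}W_{a',i'}|\le2^p\norm\kappa_1\le B$. Hence
\[
  U_{i'}\in\bigl[\tfrac12O_{i'}-B,\ \tfrac32O_{i'}+B\bigr].
\]
These intervals are pairwise disjoint and lie above $B$. Since
$\phi_{i'}=U_{i'}-Z$, there are only two cases.
\begin{enumerate}
\item[(a)] All $q-1$ entries $\phi_{i'}$ with $i'\ne i$ are nonzero.
\item[(b)] Exactly one of them vanishes, and $Z>B$. Then some digit group has a
second nonzero entry. Otherwise every nonzero digit coordinate would equal
$\theta$, giving $Z\le2^p\theta\le B$.
\end{enumerate}
In both cases we have found $p+2+(q-1)=s$ nonzero entries, so all other entries
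vanish. In particular, $\kappa=\theta e_a$, $\sigma=\theta e_i$, and $\phi_i=0$.
It follows that
\[
  Z=U_i=\theta W_{a,i}\le B,
\]
which excludes case (b). In case (a), each digit group has exactly one nonzero
entry, and that entry equals $\theta$. Dividing $Z=\theta W_{a,i}$ by $\theta$
gives the binary expansion of $W_{a,i}$. Because $\xi_{t,*}\ne0$, its digit $t$
is $1$. Therefore $(a,i,t)\in T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Apply Lemma~\ref{lem:hard} for each $T$, and use the points $(x_{a,i,t}/3,0)$,
which do not depend on $T$. The set $D\Sigma_s$ is invariant under scaling. By
Lemma~\ref{lem:digit}, it contains the points indexed by $T$ and has distance at
least $1/(12\sqrt2)>1/17$ from the others. The matrices $V$ and $H$ have
$O(s\log K)$ rows in total.
\end{proof}

\section{Lower Bound for \texorpdfstring{$\ell_1$}{l1}-Bounded Codes}
\label{sec:lower-l1}

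\begin{proposition}[Separation by $\ell_1$-bounded codes]\label{prop:l1}
Let $h,r\ge1$ be integers and put $n=6h$. Suppose that
\begin{equation}\label{eq:admissible}
  3(r+1)n^{r-1}\le\lambda^2
  \qquad\text{and}\qquad
  4h2^hn^{r-1}\le K.
\end{equation}
Then $\cD(\lambda B_1)$ $16^{-r}$-separates $\lfloor K/2\rfloor h^r$ points.
\end{proposition}

\subsection{A recursive encoding}

There is a map $\Psi:\{\pm1\}^h\to\{\pm1\}^n$ such that
\begin{equation}\label{eq:code}
  \frac1n\sum_{j=1}^n\Psi(\omega)_j\Psi(\omega')_j\le\frac12
  \qquad(\omega\ne\omega').
\end{equation}
Indeed, by Hoeffding's inequality each chosen word excludes at most an
$e^{-n/8}<2^{-h}$ fraction of all words, so the words can be chosen greedily.

For a table $\mu:[h]^t\to\{\pm1\}$, we define a word
$\Enc_t(\mu):[n]^t\to\{\pm1\}$. For $t=0$ the table is a single sign, and
$\Enc_0(\mu)=\mu$. For $t\ge1$, first encode the $h$ subtables $\mu(b,\cdot)$. Then
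apply $\Psi$ across them at each position $\ell\in[n]^{t-1}$:
\[
  \Enc_t(\mu)(j,\ell)
  =\Psi\Bigl(\bigl(\Enc_{t-1}(\mu(b,\cdot))(\ell)\bigr)_{b\in[h]}\Bigr)_j.
\]

Given a table $\mu$ on $[h]^r$ and an address $b=(b_r,\dots,b_1)$, put
\[
  w_t=\Enc_t\bigl(\mu(b_r,\dots,b_{t+1},\cdot)\bigr),\qquad0\le t\le r.
\]
Then $w_r=\Enc_r(\mu)$ and $w_0=\mu(b)$. By construction, for each $t\in[r]$ and
$\ell\in[n]^{t-1}$ there is a message $\omega^{t,\ell}\in\{\pm1\}^h$ with
\begin{equation}\label{eq:local}
  w_t(\cdot,\ell)=\Psi(\omega^{t,\ell}),
  \qquad
  w_{t-1}(\ell)=\omega^{t,\ell}_{b_t}.
\end{equation}

\subsection{The dictionary and its dual certificate}

Let $\mathcal H_t$ be the space of real functions on $[n]^t$, with the inner
product given by the uniform probability measure. Sign-valued words are then unit
vectors. Let $\mathbf1_0$ be the vector $1$ of $\mathcal H_0=\R$. We work in the
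orthogonal sum of $\mathcal H_0,\dots,\mathcal H_r$ and a further space with
orthonormal basis
\[
  v_a\quad(1\le a\le\lfloor K/2\rfloor),
  \qquad
  g_{t,i}\quad(t\in[r],\ i\in[h]).
\]
The data points are
\[
  x_{a,b}=v_a+\sum_{t=1}^rg_{t,b_t}+\mathbf1_0,
  \qquad b\in[h]^r.
\]
Each has norm $\sqrt{r+2}$.

For $\ell\in[n]^{t-1}$, let $\chi_\ell\in\mathcal H_{t-1}$ be $n^{t-1}$ times the
indicator of $\ell$. Let $\Psi(\omega)\otimes\chi_\ell\in\mathcal H_t$ be the
function $(j,\ell')\mapsto\Psi(\omega)_j\chi_\ell(\ell')$. Both vectors have
squared norm $n^{t-1}$. For $w\in\mathcal H_{t-1}$ and $w'\in\mathcal H_t$,
\[
  \ip{\chi_\ell}w=w(\ell),
  \qquad
  \ip{\Psi(\omega)\otimes\chi_\ell}{w'}=\frac1n\sum_j\Psi(\omega)_jw'(j,\ell).
\]

Fix a set $T$ of pairs $(a,b)$. Put $\mu_a(b)=1$ if $(a,b)\in T$, and
$\mu_a(b)=-1$ otherwise. The atoms, before scaling, are
\begin{align*}
  A_a&=v_a+\Enc_r(\mu_a),\\
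  B_{t,\ell,i,\omega}&=g_{t,i}-\Psi(\omega)\otimes\chi_\ell+\omega_i\chi_\ell,
\end{align*}
where $t\in[r]$, $\ell\in[n]^{t-1}$, $i\in[h]$, and $\omega\in\{\pm1\}^h$. The
atom $A_a$ stores a table. The atom $B_{t,\ell,i,\omega}$ cancels one local
codeword at level $t$ and writes its $i$th message bit at level $t-1$. Let $S$ be
the set of linear combinations of these atoms whose coefficients have $\ell_1$
norm at most $r+1$.

\begin{lemma}[Reading one sign]\label{lem:sign}
If $(a,b)\in T$, then $x_{a,b}\in S$. Otherwise
\[
  \dist(x_{a,b},S)\ge\frac{2\cdot4^{-r}}{\sqrt{4r+11}}.
\]
\end{lemma}

\begin{proof}
Define $w_t$ and $\omega^{t,\ell}$ from the table $\mu_a$ and the address $b$. By
\eqref{eq:local},
\[
  \frac1{n^{t-1}}\sum_\ell B_{t,\ell,b_t,\omega^{t,\ell}}
  =g_{t,b_t}-w_t+w_{t-1}.
\]
Summing over $t$ and adding $A_a$ gives $v_a+\sum_tg_{t,b_t}+w_0$, using
coefficients of total mass $r+1$. This vector is $x_{a,b}$ when $(a,b)\in T$.

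Now assume that $(a,b)\notin T$, so $w_0=-\mathbf1_0$. Put $\beta_t=4^t$ and
$M=2\beta_r$, and define
\[
  u=(M+\beta_r)v_a+\sum_{t=1}^r(M-\beta_t+\beta_{t-1})g_{t,b_t}
    -\sum_{t=0}^r\beta_tw_t.
\]
We claim that the inner product of $u$ with every atom lies in $[-M,M]$. First,
$\ip u{A_a}=M$, and $|\ip u{A_{a'}}|\le\beta_r$ for $a'\ne a$. Next, if
$i\ne b_t$, then
\[
  |\ip u{B_{t,\ell,i,\omega}}|\le\beta_t+\beta_{t-1}\le M.
\]
Finally, let $i=b_t$, and put
$\gamma=n^{-1}\sum_j\Psi(\omega)_j\Psi(\omega^{t,\ell})_j$. By \eqref{eq:local},
\[
  \ip u{B_{t,\ell,i,\omega}}
  =M-\beta_t(1-\gamma)+\beta_{t-1}\bigl(1-\omega_i\omega^{t,\ell}_i\bigr).
\]
This equals $M$ if $\omega=\omega^{t,\ell}$. Otherwise $\gamma\le1/2$ by
\eqref{eq:code}, and the value lies between $M-2\beta_t\ge0$ and
$M-\beta_t/2+2\beta_{t-1}=M$. The claim follows.

Consequently $\ip uv\le(r+1)M$ for every $v\in S$. On the other hand,
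\[
  \ip u{x_{a,b}}=(M+\beta_r)+(rM-\beta_r+1)+1=(r+1)M+2.
\]
Thus $\dist(x_{a,b},S)\ge2/\norm u$. The proof is completed by the estimate
$\norm u^2\le(9+4r+2)\beta_r^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:l1}]
By \eqref{eq:admissible}, there are at most $2h2^hn^{r-1}\le K/2$ atoms of the
second kind, and hence at most $K$ atoms in all. Each has squared norm at most
$3n^{r-1}$. Multiply the atoms by $(r+1)/(\lambda\sqrt{r+2})$ and pad with zero
atoms. By \eqref{eq:admissible}, the resulting dictionary $D$ has atoms of norm
at most one, and $D(\lambda B_1)=S/\sqrt{r+2}$. Lemma~\ref{lem:sign} shows that
the unit vectors $x_{a,b}/\sqrt{r+2}$ are $\rho$-separated with
\[
  \rho=\frac{2\cdot4^{-r}}{\sqrt{(4r+11)(r+2)}}
  \ge\frac{4^{-r}}{r+3}\ge16^{-r}.\qedhere
\]
\end{proof}

\subsection{Completion of the lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:l1}]
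If $\Lambda$ is below an absolute constant, use Remark~\ref{rem:ortho} and
Lemma~\ref{lem:sep}. We may therefore assume that $\Lambda$, and hence $K$, is
large. Put
\[
  \eta=\frac1{\log\log K},\qquad h=\lfloor\eta\log K\rfloor,\qquad n=6h.
\]
Then $4h2^h\le e^h\le K^\eta$ and $\log n\ge1/(2\eta)$.

Let $r$ be the largest integer such that \eqref{eq:admissible} holds with
$\Lambda$ in place of $\lambda$. The value $r=1$ qualifies. Since
$n^{r-1}\le\Lambda^2$, we have $r\le1+4\eta\log\Lambda$. Therefore
\begin{equation}\label{eq:depth}
  b^{\,r}\le b\,\Lambda^{4\eta\log b}\qquad\text{for every }b\ge1.
\end{equation}
By maximality of $r$, at least one of the following holds:
\[
  n^r>\frac{\Lambda^2}{3(r+2)}\ge\frac{\Lambda^2}{9^r},
  \qquad\text{or}\qquad
  n^r>K^{1-\eta}\ge\Lambda^{2-2\eta}.
\]
In either case, \eqref{eq:depth} gives $h^r=n^r/6^r\ge c\Lambda^{2-C\eta}$. It
also gives $16^{-r}\ge c\Lambda^{-C\eta}$. By Proposition~\ref{prop:l1}, the class
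$\cD(\lambda B_1)$ $\rho$-separates $N$ points, where
\[
  \rho\ge c\Lambda^{-C\eta},\qquad N\ge cK\Lambda^{2-C\eta}.
\]
Lemma~\ref{lem:sep} now yields the stated bound.
\end{proof}

\begin{remark}[Atoms of norm exactly one]
Both lower bounds persist, up to constants, if atoms must be unit vectors. Let
$e$ be a unit vector orthogonal to the whole construction. For sparse codes,
replace the zero atoms by $e$. For $\ell_1$-bounded codes, start from
$\lfloor K/2\rfloor$ atoms and replace each atom $d$ by the pair
$d\pm\sqrt{1-\norm d^2}\,e$, adding $e$ if one more atom is needed. The new
represented set contains the old one and projects orthogonally onto it, so the
distances to the data points are unchanged.
\end{remark}

\end{document}
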